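# Anyonic Haldane insulator at every statistical angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the anyon-Hubbard chain at unit filling can be a Haldane insulator for every statistical angle $\theta$. This includes the pseudofermion point $\theta=\pi$, where numerical studies of the $U$-$V$ model find the phase to be lost. The hopping is left unchanged and no occupation cutoff is needed. A single explicit multi-site density interaction, of finite range and independent of $\theta$, gives a unique ground state with a uniform gap, a nontrivial topological index and string order. It selects configurations on which the statistical phase is a local pure gauge. We also prove that a reflection symmetry forbids the Haldane phase at $\theta=\pi$ in the particle-hole symmetric spin-1 form of the model.

---

The exchange of two anyons multiplies the wave function by $e^{i\theta}$, which makes quantum statistics a continuous parameter [1]. On a chain, such particles are equivalent to bosons whose tunneling phase depends on the local occupation [2]. This description has now been realized in optical lattices, and experiments have begun to probe pseudofermionic behavior [3].

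At one particle per site, bosons with an extended repulsion can form a Haldane insulator (HI), a symmetry-protected topological phase distinct from the Mott insulator (MI) [4,5]. Lange, Ejima and Fehske [6] showed numerically that the HI survives for anyons in the $U$-$V$ model, and identified the protecting symmetry. They also found that it narrows with increasing $\theta$ and is absent at $\theta=\pi$. Bonkhoff *et al.* [7] later showed, by bosonization and numerics, that it ends on a multicritical line and gives way to a dimerized phase. Rigorous Haldane phases are known for the AKLT chain and its perturbations [8,9], and recently, with computer assistance, for the Heisenberg chain [10]. These results do not cover anyonic hopping at a general angle. Two questions remain: can an anyonic HI be established beyond numerics, and is its loss at $\theta=\pi$ caused by the statistics or by the interaction?

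Here we answer both. We construct one density interaction for which the chain is provably a HI at all angles, so that the bosonic and the pseudofermionic HI are joined by a gapped path. We then identify a symmetry that excludes the pseudofermionic HI when particles and holes are equivalent. Our interaction is engineered and involves up to 18 sites. We do not prove that the two-parameter $U$-$V$ model itself has a HI.

We work with the bosonic form of the anyon hopping [2,6] on a ring of $L$ sites,

$$H_t=-t\sum_j\big(T_j+T_j^\dagger\big),\qquad T_j=b_j^\dagger b_{j+1}e^{i\theta n_j},\tag{1}$$

with $t>0$ and at most $n_p$ particles per site, $2\le n_p\le\infty$. We write $s_j=n_j-1$ and $N=\sum_jn_j$. A *density interaction* is a real function of the $n_j$. If it is reflection invariant, then it commutes, as does $H_t$, with the antiunitary operator of Ref. [6],

$$\mathcal K=e^{i\theta\sum_jn_j(n_j-1)/2}\,\mathcal I\,\mathcal T .$$

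Here $\mathcal I$ is the reflection $j\to1-j$ and $\mathcal T$ is complex conjugation.

To distinguish HI from MI without assuming a matrix-product state, we use the twist operator, following Refs. [11,12]:

$$z=\langle\mathcal Z\rangle,\qquad \mathcal Z=\exp\Big(\frac{2\pi i}{L}\sum_{j=1}^Lj\,s_j\Big).$$

Let $H$ be $H_t$ plus a reflection-invariant density interaction. Suppose that it has a unique ground state in the sector $N=L$, with gap at least $\gamma t$. In this sector $\mathcal K$ commutes with $\mathcal Z$, so $z$ is real. Moreover,

$$\mathcal Z^\dagger H\mathcal Z+\mathcal ZH\mathcal Z^\dagger-2H=2[\cos(2\pi/L)-1]H_t .$$

The expectation of the left side is at least $2\gamma t(1-z^2)$. Since $\pm(T_j+T_j^\dagger)\le n_j+n_{j+1}$, we have $|\langle H_t\rangle|\le2tL$. Hence

$$1-z^2\le\frac{4\pi^2}{\gamma L}.\tag{2}$$

The sign of $z$ therefore cannot change unless the gap drops to $4\pi^2t/L$ or less. Deep in the MI, $z\to+1$. The value $z\to-1$ identifies the HI.

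The obstacle to a rigorous treatment is that the hopping is frustrated. The loop $111\to201\to210\to120\to111$ in configuration space collects the phase $e^{-i\theta}$, which need not be close to one. We choose an interaction that suppresses such loops while leaving the particles mobile.

Call a site with $n=0$ a hole and a site with $n=2$ a doublon. The *tile* $[a,b]$, with $a,b\ge1$, is the occupation word

$$0\ \underbrace{1\cdots1}_{a-1}\ 2\ \underbrace{1\cdots1}_{b-1}.$$

It has $a+b$ sites and $a+b$ particles. We allow the twelve tiles with

$$1\le|a-b|\le2,\qquad a+b\le8.\tag{3}$$

Thus every doublon lies slightly off center between two holes. A configuration is *admissible* if it is a concatenation of allowed tiles, and a finite word is admissible if it occurs in such a concatenation. Each tile fits into nine sites together with the next hole. A configuration is therefore admissible exactly when all its nine-site windows are.

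Let $Q_j$ project onto configurations whose window $j,\dots,j+8$ is not admissible, and let $\nu_j=n_j(n_j-1)(n_j-2)/6$. Put

$$D=\sum_j(Q_j+\nu_j),\qquad D_j=\sum_{i=j-8}^{j+1}Q_i+\nu_j+\nu_{j+1}.$$

Let $P_j$ project onto the kernel of $D_j$. A hop across the bond $(j,j+1)$ is *allowed* if $P_j=1$ both before and after it. Define

$$W_j=|P_jT_jP_j|+|P_jT_j^\dagger P_j|,\qquad |A|=(A^\dagger A)^{1/2}.$$

This operator is diagonal and independent of $\theta$. It adds up the moduli $w\in\{1,\sqrt2,2\}$ of the amplitudes of the allowed hops across the bond. Our Hamiltonian is

$$H=H_t+t\sum_jW_j+\lambda tD+H'.\tag{4}$$

The term $H'$ is an arbitrary translation- and reflection-invariant density interaction whose local terms act on at most 18 consecutive sites and have norm at most $\varepsilon t$. One may take $H'=0$. All terms other than $H_t$ are reflection-invariant density interactions.

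**Theorem 1.** *There are constants $\lambda_0,\gamma,\varepsilon>0$ and an integer $L_0$ such that the following holds for all $\theta$, all $2\le n_p\le\infty$, all $\lambda\ge\lambda_0$ and all $L$ divisible by $L_0$.*

*(a) $H$ has a unique ground state in the whole Fock space. It has $N=L$ and a gap of at least $\gamma t$. As $L\to\infty$ it converges to a translation-invariant state with exponentially decaying correlations.*

*(b) The twist expectation satisfies $z\le-(1-4\pi^2/\gamma L)^{1/2}$, so that $z\to-1$.*

*(c) The state has string order:*

$$\liminf_{j-i\to\infty}\ \liminf_{L\to\infty}\ \big\langle-s_i\,e^{i\pi\sum_{i<k<j}s_k}\,s_j\big\rangle\ge\frac1{30}.$$

We first solve the limit $\lambda=\infty$, $H'=0$. The Supplementary material treats finite $\lambda$.

As in the surface picture of the Haldane phase [13], assign the height $h=0$ to the first $a$ sites of a tile and $h=1$ to its last $b$ sites. Then $h_j-h_{j-1}=s_j$. Let $g(n)$ be the number of allowed tiles with $a<b$ that occur in the configuration $n$ followed by a hole. It is a sum of nine-site terms.

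**Lemma 1.** *If an allowed hop from $j+1$ to $j$ turns $n$ into $n'$, then $g(n')-g(n)=n_j$.*

*Proof.* The hop raises $h_j$ from 0 to 1 and changes no other height. Before the hop, $n_j=1-h_{j-1}$. Write $d=a-b$, which lies in $\{\pm1,\pm2\}$ for every allowed tile. There are four cases for $h_{j-1}h_jh_{j+1}$.

1. *Doublon hop*, $001\to011$, with $n_j=1$. Here $[a,b]\to[a-1,b+1]$. Since $d$ drops by two, it goes from $1$ to $-1$, and $g$ increases by one.
2. *Hole hop*, $100\to110$, with $n_j=0$. Here $[a,b][a',b']\to[a,b+1][a'-1,b']$. In each tile $d$ drops by one and so cannot change sign. Thus $g$ is unchanged.
3. *Pair creation*, $000\to010$, with $n_j=1$. Here $[a_1+a_2+1,b]\to[a_1,1][a_2,b]$, and $a_1\ge2$ by (3). The first new tile has $d>0$. The value of $d$ in the second is lower than in the old tile by at least three. The old value was therefore positive and the new one is negative, so $g$ increases by one.
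4. *Pair annihilation*, $101\to111$, with $n_j=0$. Here $[a,b_1][1,b_2]\to[a,b_1+b_2+1]$, and $b_2\ge2$. The second old tile has $d<0$. In the first, $d$ drops by at least three, from positive to negative. Thus $g$ is unchanged. ∎

The finite-range unitary $G=e^{i\theta g}$ therefore removes the statistical phase from every allowed hop:

$$f_j:=G^\dagger\big[W_j-P_j(T_j+T_j^\dagger)P_j\big]G=\sum w\,(|n\rangle-|n'\rangle)(\langle n|-\langle n'|).\tag{5}$$

The sum runs over the allowed hops from $j+1$ to $j$. These nonnegative terms have the Rokhsar-Kivelson form [14]. An exact ground state at $\lambda=\infty$ is thus

$$|\Psi_\theta\rangle=\sum_{n\ {\rm admissible}}e^{i\theta g(n)}|n\rangle .\tag{6}$$

It is unique provided the constraint (3) does not freeze the dynamics. This is ensured by the next lemma, which is proved in the Supplementary material.

**Lemma 2.** *Any two concatenations of allowed tiles with the same total length $M\ge26$ are connected by allowed hops inside the concatenation.*

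Every integer $M\ge3$ is the length of some concatenation. On a ring with $L>40$, Lemma 2 therefore lets us bring a hole to any chosen site, and it then connects all admissible configurations.

The topological character of $\Psi_\theta$ can be read off directly. A tile contributes $a$ to $\sum_jjs_j$ modulo $L$, and $\sum(a+b)=L$. On admissible configurations we thus have

$$\mathcal Z=-\exp\Big[\frac{i\pi}{L}\sum_{\rm tiles}(a-b)\Big],\qquad {\rm Re}\,\mathcal Z\le0,\tag{7}$$

where the inequality follows from $|a-b|\le(a+b)/2$.

The order parameter of Ref. [6] gives the same answer. The state $\Psi_\theta$ is a matrix-product state whose bond index records the current tile and the position within it. On this index, $\mathcal R^z=e^{i\pi\sum_js_j}$ acts as $(-1)^h$, whereas $\mathcal K$ exchanges $h$ and $1-h$. The two representatives anticommute, which means $O=-1$ in the notation of Ref. [6].

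The allowed tiles treat holes and doublons differently, since a hole can be a center of symmetry but a doublon cannot. To see why this matters, consider the common spin-1 approximation [4], in which $n_p=2$ and $b_j^\dagger$ is replaced by $S_j^+$.

**Theorem 2.** *Take spin-1 hopping amplitudes and $\theta=\pi$. Add any finite-range, translation-invariant density interaction that is invariant under reflection and under $s\to-s$. If the infinite chain has a unique ground state and this state is gapped, then it is not in the Haldane phase: its $\mathbb Z_2\times\mathbb Z_2$ index [5,15] is trivial.*

The twist index is then also $+1$, by the equivalence proved in Ref. [16]. Theorem 2 covers all $U$ and $V$, and all longer-range two-body terms $s_js_{j+r}$. The bosonic amplitudes used in Refs. [6,7] break particle-hole symmetry, so the theorem does not apply to them, although it suggests an explanation for the behavior found there. The proof of Theorem 1 also works for spin-1 amplitudes, with other constants. In that setting, breaking particle-hole symmetry in the interaction is both necessary and, for a suitable interaction, sufficient for a pseudofermionic HI.

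Our solution also bears on experimental detection. Reference [6] proposed the asymmetry of the dynamical structure factor $S(k,\omega)$ as a signature of the anyonic HI. At $\lambda=\infty$ we have $H(\theta)=GH(0)G^\dagger$ on the admissible subspace, and $G$ commutes with all densities. The spectrum and $S(k,\omega)$ are then independent of $\theta$, and $S(k,\omega)=S(-k,\omega)$. The asymmetry is therefore not a necessary feature of an anyonic HI.

In summary, a fixed finite-range density interaction makes the anyon-Hubbard chain a Haldane insulator for all statistical angles and all occupation cutoffs, including none. The phase is stable against small changes of the interaction. Its disappearance for pseudofermions is thus not forced by the statistics alone, but it is forced once particle-hole symmetry is imposed. Whether two-body interactions suffice for a pseudofermionic HI with bosonic amplitudes remains open.

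## Supplementary material

We now give the remaining proofs. We set $t=1$. The letters $C$ and $c$ denote positive constants that do not depend on $\theta$, $n_p$, $\lambda$, $L$, or the block length $\ell$ introduced below.

**Proof of Lemma 2.** Write $[ab]$ for $[a,b]$, and write $\sim$ for connection by allowed hops. We use the four moves listed in Lemma 1. Doublon hops connect the two tiles of each odd length. Introduce the letters

$$\mathsf 3=[21]\sim[12],\qquad \mathsf 5=[32]\sim[23],\qquad \mathsf p=[31],\qquad \mathsf m=[13].$$

Pair moves and one doublon hop give

$$\begin{gathered}[42]\sim[21][12]\sim[24],\qquad [21][13]\sim[43]\sim[34]\sim[31][12],\\ [21][23]\sim[53]\sim[31][13]\sim[35]\sim[32][12].\end{gathered}$$

Every concatenation therefore reduces to a word in the four letters. Moreover, $\mathsf{3m}\sim\mathsf{p3}$ and $\mathsf{35}\sim\mathsf{pm}\sim\mathsf{53}$. Hole hops give eight further relations:

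| hop | relation | hop | relation |
|---|---|---|---|
| $[12][31]\sim[13][21]$ | $\mathsf{3p}\sim\mathsf{m3}$ | $[12][42]\sim[13][32]$ | $\mathsf{333}\sim\mathsf{m5}$ |
| $[12][23]\sim[13][13]$ | $\mathsf{35}\sim\mathsf{mm}$ | $[23][31]\sim[24][21]$ | $\mathsf{5p}\sim\mathsf{333}$ |
| $[31][31]\sim[32][21]$ | $\mathsf{pp}\sim\mathsf{53}$ | $[31][42]\sim[32][32]$ | $\mathsf{p33}\sim\mathsf{55}$ |
| $[31][23]\sim[32][13]$ | $\mathsf{p5}\sim\mathsf{5m}$ | $[23][23]\sim[24][13]$ | $\mathsf{55}\sim\mathsf{33m}$ |

A letter $\mathsf3$ can thus be moved through any other letter, at the cost of exchanging $\mathsf p$ and $\mathsf m$. Also,

$$\mathsf{33p}\sim\mathsf{p33}\sim\mathsf{55}\sim\mathsf{33m}\sim\mathsf{m33}.$$

Hence $\mathsf p$ and $\mathsf m$ are interchangeable in any word that contains two letters $\mathsf3$.

Every pair of letters from $\{\mathsf p,\mathsf m,\mathsf5\}$ produces a $\mathsf3$, except possibly $\mathsf{mp}$, $\mathsf{p5}$ and $\mathsf{5m}$. The triples built only from these exceptional pairs satisfy

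$$\mathsf{mp5}\sim\mathsf{m5m},\qquad \mathsf{p5m}\sim\mathsf{5mm},\qquad \mathsf{5mp}\sim\mathsf{p5p},$$

so they too produce a $\mathsf3$. Any three consecutive letters therefore contain or produce a $\mathsf3$.

A word of length $M\ge26$ has at least six letters, so we can produce two letters $\mathsf3$. Move all letters $\mathsf3$ to the left. Any two adjacent remaining letters can now be replaced by $\mathsf{35}$, $\mathsf{333}$ or $\mathsf{33m}$. Repeating this leads to $\mathsf3^k$, $\mathsf3^k\mathsf p$ or $\mathsf3^k\mathsf5$, and $M$ determines which. ∎

**Removing the forbidden hops.** We begin the proof of Theorem 1 with a local Schrieffer-Wolff rotation [17]. Let $\tau_j=-G^\dagger(T_j+T_j^\dagger)G$ and $\bar P_j=1-P_j$, and set

$$S_j=D_j^{-1}\bar P_j\tau_jP_j-{\rm H.c.}$$

This operator is bounded and acts on the 18 sites $j-8,\dots,j+9$. It connects only configurations with $n\le3$ on those sites. Since $D-D_j$ commutes with $S_j$,

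$$[S_j,D]=-(\bar P_j\tau_jP_j+P_j\tau_j\bar P_j).\tag{S1}$$

For $L$ divisible by 18, define the finite-depth circuit

$$\mathcal U=\prod_{k=1}^{18}\ \prod_{j\equiv k\ ({\rm mod}\ 18)}e^{S_j/\lambda}.$$

For bounded local $A$, the operator $\mathcal UA\mathcal U^\dagger$ has bounded range and equals $A+\lambda^{-1}\sum_j[S_j,A]+O(\|A\|\lambda^{-2})$.

Two kinds of terms are not bounded uniformly in $n_p$. The first is $\nu_j^>=\nu_j\mathbb 1_{n_j\ge4}$, which commutes with $\mathcal U$. The second is $\Theta_j\tau_j\Theta_j$, where $\Theta_j$ projects onto $\max(n_j,n_{j+1})\ge4$. It obeys

$$\pm\Theta_j\tau_j\Theta_j\le2(\nu_j^>+\nu^>_{j+1}),$$

and conjugation by $\mathcal U$ preserves this bound. The remainder $\bar P_j\tau_j\bar P_j-\Theta_j\tau_j\Theta_j$ is bounded and supported in the range of $\bar P_j$.

By (S1), the first-order change of $\lambda D$ cancels the hops between $P_j$ and $\bar P_j$. We obtain

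$$\mathcal UG^\dagger HG\,\mathcal U^\dagger=\lambda D+\sum_j(f_j+q_j+r_j),\tag{S2}$$

where $q_j=\bar P_j\tau_j\bar P_j-\Theta_j\tau_j\Theta_j+\mathcal U\Theta_j\tau_j\Theta_j\mathcal U^\dagger$. All terms have bounded range, and

$$\pm q_j\le CD_j,\qquad \|r_j\|\le C/\lambda+\varepsilon .$$

**A local gap.** Let $\mathsf M$ be the 0-1 matrix that records which admissible nine-site word can follow which under a shift by one site. It is irreducible because tiles concatenate freely. It is aperiodic because tiles of lengths 3 and 4 exist. By the Perron-Frobenius theorem,

$$(\mathsf M^k)_{\sigma\sigma'}=\mu^ku_\sigma v_{\sigma'}\,[1+O(e^{-ck})],\tag{S3}$$

with positive vectors $u,v$ and $\sum_\sigma u_\sigma v_\sigma=1$. In particular, there is an $r$ such that any two admissible words of at least nine sites can be joined admissibly by a connector of $r$ sites.

Divide the ring into cells $x$. Each cell consists of a junction $J_x$ of nine sites followed by a body $B_x$ of $\ell$ sites. We take $\ell$ large and $\ell+9$ divisible by 18. A superscript $(x)$ denotes the sum of terms whose index $j$ lies in cell $x$. For example, $D^{(x)}=\sum_{j\in x}(Q_j+\nu_j)$.

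Let $I=B_{x-1}\cup J_x\cup B_x$. Let $\Pi_x$ project onto states in which $J_{x-1}$ and $J_{x+1}$ carry admissible words and $I$ is in the uniform superposition of all admissible fillings between them. We claim that

$$1-\Pi_x\le C\ell\sum_{|y-x|\le2}\big(f^{(y)}+D^{(y)}\big).\tag{S4}$$

Both $\Pi_x$ and the $f_j$ commute with all $Q_i$ and $\nu_i$. It therefore suffices to consider vectors $\xi$ in the common kernel of these five $D^{(y)}$. For such a vector,

$$\langle\xi,(1-\Pi_x)\xi\rangle=\sum_{n,n'}\frac{|\xi(n)-\xi(n')|^2}{2Z(n)}.$$

The sum runs over pairs that agree outside $I$, and $Z(n)\ge c\mu^{|I|}$ is the number of fillings of $I$.

We estimate the sum by canonical paths [18]. For $i=\min I-r,\dots,\max I+1$, choose a configuration $n^i$ that agrees with $n'$ to the left of $i$ and with $n$ from $i+r$ onward, with an admissible connector in between. Take the first of these to be $n$ and the last to be $n'$.

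The configurations $n^i$ and $n^{i+1}$ differ only on the sites $i,\dots,i+r$. They have a common hole 13 to 20 sites away on each side of this interval. By Lemma 2, they are joined by at most $C$ allowed hops, all within distance $C$ of $i$. The whole path from $n$ to $n'$ thus has at most $C\ell$ steps.

A given hop can occur for at most $C$ values of $i$. Given the hop and $i$, the pair $(n,n')$ is fixed by three further data: the part of $n$ in $I$ to the left of $i$, the part of $n'$ in $I$ to the right of $i$, and a bounded number of other occupations. By (S3), each hop is therefore used by at most $C\mu^{|I|}$ pairs. The Cauchy-Schwarz inequality along the paths, together with (5) and $w\ge1$, proves (S4).

**Reduction to a classical chain.** We use the following result of Yarotsky [9]. It is his Theorem 2 and the remark after it, in one dimension and with $\varkappa=3/2$.

*Consider a translation-invariant ring of cells, whose Hilbert spaces may be infinite dimensional. Let $H_0=\sum_xe_x$, where $e_x$ acts on cell $x$, has pure point spectrum, annihilates a vector $\Omega_x$, and is at least 1 on the orthogonal complement of $\Omega_x$. Let $\varphi_x$ and $\rho_x$ be symmetric forms on the cells $|y-x|\le4$. There is a constant $\delta>0$ with the following property. Suppose that for some $\alpha\in(0,1)$ and every set $\mathcal S$ of cells,*

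$$\pm\sum_{x\in\mathcal S}\varphi_x\le\alpha H_0,\qquad \|\rho_x\|\le\delta(1-\alpha)^3.\tag{S5}$$

*Then $H_0+\sum_x(\varphi_x+\rho_x)$ has a unique ground state with a volume-independent gap. The ground states converge to a state with exponentially decaying correlations.*

To match the formulation of Ref. [9], take its local classical term to be the sum of nine $e_y$ and multiply the perturbation by nine. The gap bound comes from a cluster expansion whose parameters depend only on $\alpha$, so it is uniform over all systems that satisfy (S5).

Our coarse graining follows the strategy of Refs. [9,19]. The additional difficulty is that $\lambda D$ is large, so it must be made part of $H_0$.

Attach to each body a decoupled auxiliary space $\ell^2(\mathbb N_0)$ with Hamiltonian $A_x=1-|0\rangle\langle0|$. It suffices to prove uniqueness and a gap for the enlarged system. Let $\mathcal B$ be the space of body states with all $n\le2$, tensored with the auxiliary space. Fix a subspace $\mathcal G\subset\mathcal B$ of infinite dimension and codimension, and a unit vector $\star\in\mathcal G$.

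For admissible junction words $\sigma,\sigma'$, choose a unitary on $\mathcal B$ with two properties:

- It maps the span of the admissible fillings, tensored with the auxiliary space, onto $\mathcal G$.
- It maps their normalized uniform superposition, tensored with $|0\rangle$, to $\star$.

Such a unitary exists because all the subspaces and complements involved are infinite dimensional. Extend it by the identity to body states with some $n>2$, and use the identity if $\sigma$ or $\sigma'$ is not admissible. Apply these unitaries to all bodies, controlled by the adjacent junctions. They commute with each other. From now on all operators are written in this new frame.

Define

$$\phi=\sum_\sigma\sqrt{u_\sigma v_\sigma}\,|\sigma\rangle,\qquad \Omega_x=\phi\otimes\star,\qquad E_x=|\Omega_x\rangle\langle\Omega_x|,$$

$$d_x=Q_{J_x}+(1-\mathbb 1_{\mathcal G})+\nu^{(x)},\qquad e_x=\lambda d_x+1-E_x .$$

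Here $Q_{J_x}$ is the projector $Q_j$ for the window $J_x$, and $\mathbb 1_{\mathcal G}$ projects onto $\mathcal G$. Since $d_x\Omega_x=0$, the operator $e_x$ has the required form.

If both adjacent junctions are admissible, the sum of the $Q_j$ that meet $B_x$ vanishes on $\mathcal G$ and lies between $1$ and $\ell+8$ on its complement. Otherwise $Q_{J_x}+Q_{J_{x+1}}\ge1$. In both cases,

$$d_x\le2\big(D^{(x)}+D^{(x+1)}\big),\qquad D^{(x)}\le C\ell\,(d_x+d_{x+1}).\tag{S6}$$

Let $\hat\Pi_x$ be $\Pi_x$ times the projectors onto $|0\rangle$ in the auxiliary spaces of $B_{x-1}$ and $B_x$. For given admissible words on $J_{x\pm1}$, it projects onto a vector $\star\otimes\phi'\otimes\star$. By (S3), $\|\phi'-\phi\|\le Ce^{-c\ell}$. Hence

$$\hat\Pi_x\le E_x+Ce^{-c\ell},\qquad \|(1-\hat\Pi_x)E_{x-1}E_xE_{x+1}\|\le Ce^{-c\ell}.\tag{S7}$$

The enlarged Hamiltonian is now $\sum_x(k^0_x+r^{(x)})$, where

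$$k_x^0=\frac15\sum_{|y-x|\le2}\big(\lambda D^{(y)}+f^{(y)}+A_y\big)+q^{(x)}$$

acts on the cells $|y-x|\le4$. Let $\bar E_x$ be the product of the $E_y$ over these cells, and let $\bar e_x$ be the sum of the $e_y$. Set

$$k_x=(1-\bar E_x)\,k_x^0\,(1-\bar E_x).$$

The operators $D^{(y)}$, $A_y$ and $q^{(x)}$ in $k_x^0$ annihilate the range of $\bar E_x$. Each $f_j$ annihilates the range of $\hat\Pi_y$ for a cell $y$ whose interval $I$ contains the bond $(j,j+1)$. By (S7), the remainder $r'_x=k_x^0-k_x+r^{(x)}$ therefore obeys

$$\|r'_x\|\le\eta:=C\ell\,\big(e^{-c\ell}+\lambda^{-1}+\varepsilon\big).$$

We next compare $k_x$ with the classical terms, taking $\lambda\ge2$. By (S6), half of the terms $\lambda D^{(y)}$ in $k^0_x$ dominate $c\lambda d_x$. By (S4) and (S7), the other half together with the $f^{(y)}$ and $A_y$ dominate

$$\frac c\ell(1-\hat\Pi_x)\ge\frac c\ell(1-E_x)-Ce^{-c\ell}.$$

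Also, (S6) gives $\pm q^{(x)}\le(C\ell/\lambda)\,\bar e_x$ and $\lambda D^{(y)}\le C\ell\,\bar e_x$. The terms $f^{(y)}$ and $A_y$ have norm at most $C\ell$. Now compress with $1-\bar E_x$. This leaves each $e_y$ unchanged, and $1-\bar E_x\le\bar e_x$. We find constants $0<c_1<1<C_1$ such that

$$\frac{c_1}{\ell}\,e_x-\eta\,\bar e_x\le k_x\le C_1\ell\,\bar e_x .\tag{S8}$$

Put $\kappa=(18C_1\ell)^{-1}$, $\varphi_x=\kappa k_x-e_x$ and $\rho_x=\kappa r'_x$. Then $H_0+\sum_x(\varphi_x+\rho_x)$ is $\kappa$ times the enlarged Hamiltonian. Since $\sum_x\bar e_x=9H_0$, Eq. (S8) gives, for $\eta\le c_1/(18\ell)$,

$$-\Big(1-\frac{\kappa c_1}{2\ell}\Big)H_0\le\sum_{x\in\mathcal S}\varphi_x\le\frac12H_0 .$$

The first condition in (S5) thus holds with $1-\alpha=c_1/(36C_1\ell^2)$. The second holds once $\eta\le c\ell^{-5}$. We achieve this by first fixing $\ell$ large, and then taking $\lambda_0$ large and $\varepsilon$ small.

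All the unitaries used have finite range. We have therefore proved the uniqueness, uniform gap, convergence and clustering stated in part (a). Uniqueness on each ring implies invariance under translation by one site. We choose $L_0$ to be a sufficiently large multiple of $\ell+9$, and in particular $L_0>4\pi^2/\gamma$.

**Filling and index.** The trial state (6) has energy at most $\varepsilon L$. On the other hand, $H\ge\lambda D-2N-\varepsilon L$ and $N\le2L+D$. By translation invariance, the ground state thus satisfies

$$\langle Q_j+\nu_j\rangle\le C/\lambda .\tag{S9}$$

At fixed $L$ it concentrates on admissible configurations as $\lambda\to\infty$. Hence $N=L$ for sufficiently large $\lambda$. The lowest energies in the sector $N=L$ and in its complement are concave, and so continuous, in $\lambda$. By uniqueness they never coincide. Therefore $N=L$ for all $\lambda\ge\lambda_0$, which completes part (a).

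The expectation $z$ is real and continuous in $\lambda$, and (2) keeps it away from zero. By (7), $\limsup_{\lambda\to\infty}z\le0$. Thus $z<0$ for all $\lambda\ge\lambda_0$, and (2) gives part (b).

**String order.** We extend the height to all configurations. Set $h_j=1$ if the last site with $n\ne1$ among $j-4,\dots,j$ exists and has $n\ge2$, and set $h_j=0$ otherwise. Since $a,b\le5$, this agrees with the earlier definition on admissible words. Consider

$$X=\sum_{i<k\le j}s_k-h_j+h_i .$$

It has mean zero, by translation invariance and $N=L$. Allowed hops leave $X$ unchanged. Any other hop changes it by at most three, and only if the hop lies within distance five of $i$ or $j$.

For the ground state $\psi$, with energy $E_0$, the gap gives

$$\gamma\langle X^2\rangle\le\langle X(H-E_0)X\rangle=-\frac12\sum_{n,n'}\overline{\psi(n')}\,H_{n'n}\,\psi(n)\,[X(n')-X(n)]^2 .$$

In every contributing hop, across a bond $(k,k+1)$ say, one of the two configurations has $P_k=0$. The amplitude of the hop is at most $n_k+n_{k+1}$, and $(n_k+n_{k+1})\bar P_k\le CD_k$. The Cauchy-Schwarz inequality and (S9) then yield

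$$\langle X^2\rangle\le\frac{C}{\gamma\sqrt\lambda},$$

uniformly in $i$, $j$ and $L$.

Outside an event of probability at most $C/(\gamma\sqrt\lambda)$, we therefore have $X=0$ and $D_i=D_j=0$. In that case $\sum_{i<k<j}s_k=h_{j-1}-h_i$. Furthermore, $s_i=-(-1)^{h_i}$ if $s_i\ne0$, and $s_j=(-1)^{h_{j-1}}$ if $s_j\ne0$. The observable in part (c) then equals $\chi_i\chi_j$, where $\chi_j=\mathbb 1_{n_j\ne1}$.

By (S9), $\langle|s_j|^3\rangle\le C$. Hölder's inequality thus bounds the contribution of the exceptional event by $C(\gamma\sqrt\lambda)^{-1/3}$. Every admissible word of five sites contains a site with $n\ne1$, so $\langle\chi_j\rangle\ge1/5-C/\lambda$. By clustering, the limit in part (c) is at least

$$\big(1/5-C/\lambda\big)^2-C\big(\gamma\sqrt\lambda\big)^{-1/3}.$$

This exceeds $1/30$ after increasing $\lambda_0$. Theorem 1 is proved. ∎

**Proof of Theorem 2.** We use a site-centered reflection, a type of symmetry studied for spin chains in Ref. [20]. Conjugation by the on-site phases $\exp[-\frac{i\theta}4\sum_js_j^2+\frac{i\theta}2\sum_jjs_j]$ leaves the densities unchanged. At $\theta=\pi$ it turns the hopping into

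$$T_j=S_j^+S_{j+1}^-\,i^{\,s_j+s_{j+1}} .$$

The spin flip $\mathcal C:|s\rangle\to|-s\rangle$ maps $T_j$ to $T_j^\dagger$. Let $\mathcal I_s$ be the reflection $j\to-j$, and put

$$\mathcal J=\mathcal I_s\prod_j(-1)^{js_j}\,i^{\,s_j^2}.$$

The product multiplies $T_j$ by $(-1)^{s_j+s_{j+1}}$, and the reflection then turns it into $T_{-j-1}^\dagger$. Both $\mathcal C$ and $\mathcal J$ are therefore symmetries. They satisfy

$$\mathcal J^2=\mathcal R^z,\qquad \mathcal J\mathcal C=\mathcal C\mathcal J.\tag{S10}$$

A unique gapped ground state of a finite-range chain is pure and split [21]. This means that its Hilbert space factorizes as $\mathcal H_{\rm L}\otimes\mathbb C^3\otimes\mathcal H_{\rm R}$, with the two half chains acting irreducibly on the outer factors. The symmetries are implemented by unitaries that fix the ground state, and these obey (S10). By irreducibility they have the form [15]

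$$\mathcal R^z=r_{\rm L}\otimes r_0\otimes r_{\rm R},\qquad \mathcal C=c_{\rm L}\otimes c_0\otimes c_{\rm R},$$

$$\mathcal J(\xi_{\rm L}\otimes\xi_0\otimes\xi_{\rm R})=Y\xi_{\rm R}\otimes i^{\,s_0^2}\xi_0\otimes Y'\xi_{\rm L},$$

with unitaries $Y:\mathcal H_{\rm R}\to\mathcal H_{\rm L}$ and $Y':\mathcal H_{\rm L}\to\mathcal H_{\rm R}$. The $\mathbb Z_2\times\mathbb Z_2$ index is the sign in $r_{\rm L}c_{\rm L}=\pm c_{\rm L}r_{\rm L}$, and it is negative in the Haldane phase.

The first relation in (S10) shows that $r_{\rm L}$ is proportional to $YY'$. Since $c_0$ commutes with $i^{\,s_0^2}$, the second relation gives $Y'c_{\rm L}=\zeta\,c_{\rm R}Y'$ and $Yc_{\rm R}=\zeta^{-1}c_{\rm L}Y$ for some phase $\zeta$. Hence $YY'c_{\rm L}=c_{\rm L}YY'$, and the sign is positive. ∎
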